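\documentclass[a4paper,oneside,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\gr}[1]{i\partial #1\wedge\bar{\partial}#1}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\title{Plurisubharmonic bounds and capacity in the complex Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $W^*$ be the complex Sobolev space of a compact K\"ahler manifold $(X,\omega)$ of dimension $k$ and volume one. We show that every $\varphi\in W^*$ satisfies $\varphi^2\leq\|\varphi\|_*^2(1-ku)$ for some $\omega$-psh function $u$ with maximum zero. This determines Vigny's functional capacity in terms of the Alexander capacity, up to optimal constants.

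In a ball of $\mathbb{C}^k$, $k\geq2$, we construct a function of $W^*$ whose square has no plurisuperharmonic majorant, which answers a question of Vigny and Vu. We nevertheless prove a local Moser-Trudinger inequality with the best exponent. For a K\"ahler class, that exponent is Tian's $\alpha$-invariant.
\end{abstract}

\section{Introduction}
On a compact Riemann surface, the Sobolev space $W^{1,2}$ and the subharmonic functions measure small sets in the same way. The square of a function of finite energy lies below a potential. The functional capacity of a small set is essentially the inverse of its Robin constant. The best exponent in Moser's inequality \cite{Mo} is the one governing the exponential integrability of potentials. This article decides what becomes of these three facts in several variables.\\

The relevant space is the space $W^*$ of Dinh and Sibony \cite{DS1}. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $k$ with $\int_X\omega^k=1$. A real function $\varphi\in W^{1,2}$ belongs to $W^*$ if
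\begin{equation}\label{def}
\gr{\varphi}\leq T
\end{equation}
for some positive closed $(1,1)$-current $T$. One sets $\|\varphi\|_*^2=\|\varphi\|_{L^2}^2+\min m(T)$, where $m(T)=\int T\wedge\omega^{k-1}$. On a bounded open set of $\mathbb{C}^k$ the definition is the same, with $T$ of finite mass. In \cite{Vi}, Vigny attached to this norm the capacity
$$C(E)=\inf\big\{\|\varphi\|_*^2,\ \varphi\in L(E)\big\},$$
where $L(E)$ consists of the functions $\varphi\leq0$ of $W^*$ with $\varphi\leq-1$ a.e.\ near $E$. He proved that it is a Choquet capacity which vanishes exactly on pluripolar sets, and he compared it qualitatively with the Bedford-Taylor capacity ${\rm cap}_\omega$.

Several quantitative results have followed. Dinh, Ko{\l}odziej and Nguyen \cite{DKN} showed that $A^{-1}{\rm cap}_\omega\leq C\leq A\,{\rm cap}_\omega^{1/k}$ (see \cite{Ng} for the local case). Write the Alexander capacity of $E$ as $e^{-M(E)}$. Nguyen and Thai \cite{NT}, who also treat semi-positive big forms, obtained
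\begin{equation}\label{old}
A^{-1}(1+M(E))^{-k}\leq C(E)\leq A\,M(E)^{-1}.
\end{equation}
Dinh, Marinescu and Vu \cite{DMV} proved that $e^{\gamma\varphi^2}$ has bounded integral on the unit ball of $W^*$ for some $\gamma>0$; another proof, again with a non-optimal $\gamma$, is in \cite{Ng}. Vigny and Vu \cite{VV} proved that, for $1\leq a<2$, one has $|\varphi|^a\leq-u$ with $u$ plurisubharmonic (psh for short) in the local case and quasi-psh in the compact case. They asked whether their local theorem \cite[Theorem 1.3]{VV} holds for $a=2$.\\

It turns out that the two cases differ at $a=2$. In the compact case we prove (theorem \ref{compact}) that
$$\varphi^2\leq\|\varphi\|_*^2\,(1-ku)$$
for some $\omega$-psh function $u$ with $\max u=0$. We deduce (theorem \ref{capacity}) that
$$\frac{1}{1+kM(E)}\leq C(E)\leq\frac{1}{M(E)}+\frac{A}{M(E)^2},$$
and both leading constants are optimal in every dimension. Thus, for a K\"ahler form, the exponent $k$ in (\ref{old}) can be replaced by $1$, although the exponents are described as sharp in \cite{NT}; the result of \cite{VV} would give any exponent larger than $1$. In the local case, the answer to the question of Vigny and Vu is negative for all $k\geq2$ (theorem \ref{local}).

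The integrability that an optimal psh bound would give holds all the same. We prove (theorem \ref{MT}) that, locally and with uniform bounds,
$$\gr{\varphi}\leq\ddb v\quad\text{and}\quad e^{-v}\in L^1\qquad\text{imply}\qquad e^{\varphi^2}\in L^1.$$
So the best Moser-Trudinger exponent, when $T$ in (\ref{def}) is cohomologous to $\omega$, is exactly Tian's invariant of $\omega$ (corollary \ref{alpha}).\\

Section \ref{setting} collects the tools and proves a Hardy inequality for Monge-Amp\`ere measures. Section \ref{pointwise} contains the pointwise bound and the counterexample. In section \ref{exponential}, we obtain the exponential estimate by moving a small amount of mass along a geodesic in the space of K\"ahler metrics. The capacity is treated in section \ref{functional}. An appendix gives the classical computations on approximate geodesics.

\section{General setting}\label{setting}
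\subsection{Notations and known results}
A quasi-psh function $u$ is \emph{$\omega$-psh} if $\omega_u:=\omega+\ddb u\geq0$. Psh and quasi-psh functions are never identically $-\infty$. Unless another measure is indicated, integrals and volumes on a compact manifold refer to $\omega^k$. The letter $A$ denotes positive constants which may change from line to line.

The set $\mathcal{P}$ of $\omega$-psh functions with $\max u=0$ is compact in $L^1$ \cite{GZ}. Tian's invariant
$$\alpha(\omega):=\sup\Big\{\gamma>0,\ \sup_{u\in\mathcal{P}}\int_Xe^{-\gamma u}<\infty\Big\}$$
is positive \cite{Ti}. In particular $A_0:=\sup_{\mathcal{P}}\|u\|_{L^2}^2$ is finite. For $E\subset X$, put
$$M(E):=\sup\big\{t\geq0,\ \text{some } u\in\mathcal{P} \text{ satisfies } u\leq-t\text{ on }E\big\}.$$
Then $e^{-M(E)}$ is the Alexander capacity of \cite{DS2} and \cite{GZ}. We will use the following results.
\begin{enumerate}
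\item (Aubin \cite{Au}, Yau \cite{Ya}.) If $F>0$ is smooth and $\lambda>0$, there is a smooth $w$ with $\omega_w>0$ and $\omega_w^k=e^{\lambda w}F\omega^k$. The same holds for $\lambda=0$ if $\int F=1$.
\item (Vigny \cite{Vi}.) The space $W^*$ is complete, and in $\mathbb{C}^k$ inequality (\ref{def}) is preserved by convolution with a smoothing kernel. Every element of $W^*$ has a quasi-continuous representative, which is the one we use. A quasi-continuous function that vanishes a.e.\ vanishes outside a pluripolar set.
\item (Dinh-Marinescu-Vu \cite[Theorem 1.2]{DMV}.) If $K$ is compact in a domain $U\subset\mathbb{C}^k$, there are $a,A>0$ such that $\int_Ke^{a\varphi^2}\leq A$ whenever $\|\varphi\|_{W^*(U)}\leq1$.
\end{enumerate}

Our test functions are truncated potentials, as in \cite[Section 4]{Vi}.
\begin{lemma}\label{test}
Let $u\in\mathcal{P}$, $t>0$ and $\psi=\max(u,-t)$. Then $t^{-1}\gr{\psi}$ is bounded by a positive closed current cohomologous to $\omega$.
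\end{lemma}
\emph{Proof.} The function $\psi$ is bounded and $\omega$-psh, and $0\leq\psi+t\leq t$. Hence
$$\omega+\ddb\frac{(\psi+t)^2}{2t}=\frac1t\,\gr{\psi}+\omega+\frac{\psi+t}{t}\,\ddb\psi\geq\frac1t\,\gr{\psi}.\quad\Box$$

\subsection{A Hardy inequality}
Unweighted estimates of $\int\varphi^2\omega_u^k$ for bounded $u$ are found in \cite{Vi}, \cite{DMV} and \cite{NT}. With the weight $1/|u|$, the classical ground state argument for Hardy inequalities gives a constant independent of $u$.
\begin{proposition}\label{hardy}
Let $\varphi$ and $T$ satisfy (\ref{def}) on $X$, and let $u<0$ be smooth and $\omega$-psh. Then
$$\int_X\frac{\varphi^2}{-u}\,\omega_u^k\leq\int_X\frac{\varphi^2}{-u}\,\omega^k+k\,m(T).$$
\end{proposition}
\emph{Proof.} The form $S=\sum_{j=0}^{k-1}\omega_u^j\wedge\omega^{k-1-j}$ is smooth, positive and closed. It is cohomologous to $k\omega^{k-1}$, and $\omega_u^k-\omega^k=\ddb u\wedge S$. Put $h=-u$. For $f$ smooth, Stokes formula gives
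$$\int_X\frac{f^2}{h}\,\ddb u\wedge S=\int_X\Big(\frac{2f}{h}\,{\rm Re}(i\partial f\wedge\bar{\partial}h)-\frac{f^2}{h^2}\,\gr{h}\Big)\wedge S\leq\int_X\gr{f}\wedge S.$$
Both ends are continuous for the $W^{1,2}$ norm, so we may take $f=\varphi$. The last integral is then at most $\int T\wedge S=k\,m(T)$. $\Box$

\section{Pointwise bounds}\label{pointwise}
\subsection{The compact case}
We have to show that the $\omega$-psh envelope of $-\varphi^2/k$ is not too low. We approach it by solutions of Monge-Amp\`ere equations, a device due to Berman \cite{Be}.
\begin{theorem}\label{compact}
For every $\varphi\in W^*(X)$ there is $u\in\mathcal{P}$ such that, outside a pluripolar set,
$$\varphi^2\leq\|\varphi\|_*^2\,(1-ku).$$
\end{theorem}
\emph{Proof.} Assume first that $\|\varphi\|_*<1$. For each integer $\lambda\geq1$, choose a smooth function $0\leq g_\lambda\leq\lambda$ with $\|g_\lambda-\min(\varphi^2,\lambda)\|_{L^1}\leq e^{-\lambda^2}/\lambda$. Let $w=w_\lambda$ solve
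$$\omega_w^k=f\omega^k,\qquad f=e^{\lambda(w+g_\lambda/k)}.$$
Note that $\int f=1$. We claim that $\max w_\lambda>-1/k$ for $\lambda$ large.

Suppose that $-kw\geq1$ on $X$. Since $g_\lambda=-kw+(k/\lambda)\log f$ and $f\log f\geq-1$, we have
$$\int_X\frac{g_\lambda}{-kw}\,f\geq1-\frac k\lambda.$$
On the other hand $f\leq e^{\lambda^2}$, so the choice of $g_\lambda$ and proposition \ref{hardy} give
$$\int_X\frac{g_\lambda}{-kw}\,f\leq\frac1\lambda+\int_X\frac{\varphi^2}{-kw}\,\omega_w^k\leq\frac1\lambda+\|\varphi\|_*^2.$$
These inequalities are incompatible for $\lambda$ large, which proves the claim.

Hence $u_\lambda:=w_\lambda-\max w_\lambda\in\mathcal{P}$ satisfies $u_\lambda\leq w_\lambda+1/k$, and
$$\int_X\Big(u_\lambda+\frac{g_\lambda-1}{k}\Big)^+\leq\frac1\lambda\int_Xe^{\lambda(w_\lambda+g_\lambda/k)}=\frac1\lambda.$$
Any limit value $u\in\mathcal{P}$ of $(u_\lambda)$ thus satisfies $\varphi^2\leq1-ku$ a.e.

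If $\|\varphi\|_*=1$, we apply this to $s\varphi$ with $s\nearrow1$ and use the compactness of $\mathcal{P}$ again. The function $(\varphi^2-1+ku)^+$ is quasi-continuous and vanishes a.e., so it vanishes outside a pluripolar set. The general case follows by homogeneity. $\Box$

\begin{remark}\rm
The constant $1$ cannot be lowered, as $\varphi=1$ shows. Example 1 in section \ref{functional} shows that $k$ cannot be lowered either. Any integrability property of quasi-psh functions now passes to $\varphi^2$. For instance, if they all belong to $L^p(\mu)$ for a measure $\mu$, then $W^*\subset L^{2p}(\mu)$.
\end{remark}

\subsection{The local case}
We work in $\Omega=\{|z|<1/3,\ |\zeta|<1/3\}\subset\mathbb{C}^2$ and we put $\Omega'=\frac12\Omega$. The idea is to build many functions $f_j(z)$, each large on its own disc, whose gradients are controlled by a \emph{decreasing} family of subharmonic functions. Monotonicity allows one psh function to run through the whole family as $\zeta\to0$.

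Fix $n\geq1$ and put
$$N=2^n,\qquad L=32n^2N,\qquad c=e^{2NL},\qquad r_p=e^{-2^pc}\quad(0\leq p\leq n).$$
Write each $j\in\{0,\dots,N-1\}$ in base two, $j=\sum_{p=1}^nj_p2^{n-p}$, and set $a_j=\sum_{p=1}^nj_pr_p$. Let $Z(j)$ be the number of $p$ with $j_p=0$. For $j\neq l$, let $d(j,l)$ be the first $p$ with $j_p\neq l_p$. As $c$ is large,
\begin{equation}\label{tree}
\tfrac12\,r_{d(j,l)}\leq|a_j-a_l|\leq2r_{d(j,l)}.
\end{equation}
Finally, let $D=\{|z|<2r_0\}$ and $D_j=\{|z-a_j|\leq r_n\}$.

\begin{lemma}\label{onevariable}
There are subharmonic functions $w_j$ and Lipschitz functions $f_j$ on $\{|z|<1/3\}$, for $0\leq j<N$, such that:
\begin{enumerate}
\item $0\geq w_0\geq\dots\geq w_{N-1}=:w\geq-Nc$, $w<-c/2$ on $D$, and $\|w\|_{L^1}$ is bounded independently of $n$;
\item $0\leq f_j\leq n\sqrt c$, $f_j$ has support in $D$, and $f_j=Z(j)\sqrt c$ on $D_j$;
\item $\gr{f_j}\leq4\,\ddb w_j$.
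\end{enumerate}
\end{lemma}
\emph{Proof.} Let $\chi$ be the convex $\mathcal{C}^1$ function with $\chi(t)=t$ for $t\geq-5/8$, $\chi''=4$ on $(-7/8,-5/8)$, and $\chi(t)=-3/4$ for $t\leq-7/8$. Put $\chi_p(t)=2^pc\,\chi(t/(2^pc))$. By convexity, $\chi_p(t)\geq\chi_{p+1}(t)\geq t$. Let $h_l=\log|z-a_l|<0$ and define
$$w_j=\frac1N\sum_{l\leq j}\chi_n(h_l)+\frac1N\sum_{l>j}\chi_{d(j,l)}(h_l).$$
For $l$ fixed, $d(j,l)$ is non-decreasing in $j<l$, so $(w_j)$ is non-increasing. We have $w\geq N^{-1}\sum h_l$ and $\chi_n\geq-Nc$. On $D$ we have $h_l\leq-3c/4$, hence $w\leq\chi_n(-3c/4)=-3c/4$. This gives the first item.

If $j_p=0$, there are exactly $2^{-p}N$ indices $l$ with $d(j,l)=p$, and they are all larger than $j$. Define
$$F_{j,p}=\frac{2^p}{N}\sum_{d(j,l)=p}\big(1-\chi_p'(h_l)\big),\qquad f_j=\sqrt c\sum_{p:\,j_p=0}F_{j,p}.$$
We have $0\leq F_{j,p}\leq1$. By (\ref{tree}), $F_{j,p}=0$ where $|z-a_j|\geq r_{p-1}$, because $r_{p-1}-2r_p\geq r_p^{5/8}$. Likewise $F_{j,p}=1$ where $|z-a_j|\leq r_p$, because $3r_p\leq r_p^{7/8}$. The second item follows.

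This also shows that, for $j$ fixed, the forms $\partial F_{j,p}$ live on disjoint annuli. Each $F_{j,p}$ is an average, and $2^pc\,(\chi_p'')^2=4\chi_p''$. So the Cauchy-Schwarz inequality gives
$$\gr{f_j}\leq\frac4N\sum_{l>j}\chi_{d(j,l)}''(h_l)\,\gr{h_l}\leq4\,\ddb w_j.\quad\Box$$

We now bring in the second variable. Put $x=-\log|\zeta|>1$ and $y=\log x$. The functions $-x$ and $-y$ are subharmonic, and $\ddb(-y)=\gr{y}$ for $\zeta\neq0$. Let $I_j$ be the open interval $((2j+1)L,(2j+2)L)$. Let $\eta_j$ be the tent function on $I_j$, equal to $1$ at the midpoint $y_j$ and to $0$ outside $I_j$. Define the Lipschitz function
$$\varphi_n(z,\zeta)=\sum_{j}\eta_j(y)f_j(z).$$
Let $\mu_n$ be the mean over $j$ of the invariant probability measures on the tori $\partial D_j\times\{y=y_j\}$. The support of $\mu_n$ tends to the origin as $n\to\infty$. The mean value of $Z(j)$ is $n/2$, so
\begin{equation}\label{large}
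\int\varphi_n^2\,d\mu_n\geq n^2c/4.
\end{equation}

\begin{lemma}\label{bounded}
The sequence $(\varphi_n)$ is bounded in $W^*(\Omega')$.
\end{lemma}
\emph{Proof.} The $L^2$ norms are bounded, since $\varphi_n^2\leq n^2c$ and $D$ has area $4\pi e^{-2c}$. The function $\varphi_n$ vanishes outside the open sets $O_j=D\times\{y\in I_j\}$. On $O_j$,
\begin{equation}\label{onOj}
\gr{\varphi_n}\leq8\,\ddb w_j+\frac{8n^2c}{L^2}\,\gr{y}=8\,\ddb w_j+\frac{c}{4NL}\,\ddb(-y).
\end{equation}
Put $b_l=\frac{c}{2N}\big(l+xe^{-(2l+2)L}\big)$ and consider on $\Omega$ the psh functions
$$v_1=\max\Big(2w,\ \max_l\,(w_l-b_l)\Big),\qquad v_2=\max\Big(w,\ -\frac{cy}{4NL}\Big).$$
We claim that $v_1=w_j-b_j$ on $O_j$. There we have $b_j<c(j+1)/(2N)\leq c/2$, so $w_j-b_j>w-c/2>2w$. If $l>j$, then $b_l>b_j$ and $w_l\leq w_j$. If $l<j$, then $b_l\geq ce^L/(2N)\geq(N+1)c$, whereas $w_j-b_j>-(N+1)c$. The claim follows. Since $y<2NL$ on $O_j$, we also have $v_2=-cy/(4NL)$ there.

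As $b_j$ is pluriharmonic on $O_j$, inequality (\ref{onOj}) reads $\gr{\varphi_n}\leq\ddb(8v_1+v_2)$. It extends to $\Omega$, because the left-hand side vanishes a.e.\ outside $\cup O_j$ and the right-hand side is positive. Finally $17w\leq8v_1+v_2\leq0$. So this function is bounded in $L^1(\Omega)$, and its $\ddb$ has bounded mass on $\Omega'$. $\Box$

\begin{lemma}\label{small}
If $u$ is psh near $0\in\mathbb{C}^2$, there is a constant $A_u$ such that $\int(-u)\,d\mu_n\leq A_u\,nc$ for $n$ large.
\end{lemma}
\emph{Proof.} We work in a small bidisc $\{|z|<\rho,\ x>x_0\}$ with $x_0>0$. Averaging over the rotations of $\zeta$ does not change the integral, so we assume that $u=u(z,x)$. For some $z_0$, the function $u(z_0,\cdot)$ is finite and convex. So there is $B\geq0$ such that $u(z_0,x)+Bx$ is bounded from below. By Kiselman's minimum principle \cite{Ki},
$$h(z)=\inf_{x>x_0}\big(u(z,x)+Bx\big)$$
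is subharmonic, with $h(z_0)>-\infty$. On the support of $\mu_n$ we have $x\leq c$, hence $-u\leq-h(z)+Bc$.

Near $0$, $h$ is the logarithmic potential of a finite positive measure plus a bounded function. It is therefore enough to bound, uniformly in $a\in\mathbb{C}$, the quantity
$$\int-\log|z-a|\,d\mu_n=\frac1N\sum_j\min\big(-\log|a-a_j|,\,Nc\big).$$
Let $a_l$ be a point closest to $a$. For $j\neq l$, (\ref{tree}) gives $|a-a_j|\geq r_{d(j,l)}/4$. So this quantity is at most $c+\sum_{p=1}^n2^{-p}(2^pc+\log4)\leq(n+2)c$. $\Box$

\begin{theorem}\label{local}
Let $\mathbb{B}$ be the unit ball of $\mathbb{C}^k$, $k\geq2$. There is $\varphi\in W^*(\mathbb{B})$ such that no psh function $u$ on a neighborhood of $0$ satisfies $\varphi^2\leq-u$ a.e.
\end{theorem}
\emph{Proof.} By lemma \ref{bounded}, the series $\varphi=\sum_{q\geq1}q^{-2}\varphi_{q^5}$ converges in $W^*(\Omega')$. Its terms are non-negative. Suppose that $\varphi^2\leq-u$ a.e.\ on a neighborhood of $0$, and let $n=q^5$. Then $q^{-4}\varphi_n^2\leq-u$ everywhere on that neighborhood, by the continuity of $\varphi_n$ and the mean value inequality. We integrate against $\mu_n$. By (\ref{large}) and lemma \ref{small}, we get $q\leq4A_u$ for all large $q$, which is absurd. A dilation gives the theorem for $k=2$.

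For $k>2$, take the same function, independent of the other variables. By Fubini's theorem, a psh bound would restrict to a psh bound on almost every nearby slice. $\Box$

\begin{remark}\rm
For $k=2$, the function $\varphi$ has compact support in $\Omega'$. Extend it by zero from a chart of a compact K\"ahler surface $X$. It is then in $W^*$ near every point, but theorem \ref{compact} shows that it is not in $W^*(X)$. We do not know the exact growth, between $|\varphi|^{2-\varepsilon}$ and $\varphi^2$, for which local psh bounds exist.
\end{remark}

\section{Exponential integrability}\label{exponential}
\subsection{An estimate on a flat torus}
In this subsection, $Y$ is a complex torus of dimension $k$ and $\omega$ is a flat K\"ahler form of volume one. The entropy of a probability measure $\mu=f\omega^k$ is $H(\mu)=\int f\log f$. A K\"ahler form with volume form $f\omega^k$ has Ricci form $-\ddb\log f$.

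Deriving Gaussian tails from a transport-entropy inequality is a standard method (see \cite{OV} and its references). Here the transport follows a geodesic of K\"ahler metrics.

\begin{lemma}\label{transport}
Let $\omega_0$ and $\omega_1=\omega_0+\ddb u$ be K\"ahler forms cohomologous to $\omega$, with $u\leq0$, and put $\mu_j=\omega_j^k$. Let $\beta\geq0$ and let $\phi$ be a smooth function with $\gr{\phi}\leq\Ric(\omega_0)+\beta\omega_0$. Then
$$\|\phi\|_{L^2(\mu_1)}\leq\|\phi\|_{L^2(\mu_0)}+\Big(H(\mu_1)-H(\mu_0)+k\beta\int(-u)\,d\mu_1\Big)^{1/2}.$$
\end{lemma}
\emph{Proof.} Put $T=\Ric(\omega_0)+\beta\omega_0\geq0$. Let $(u_t)$ be the $\varepsilon$-geodesic from $0$ to $u$. We use the notations of the appendix and lemma \ref{geodesic}. By its second item,
$$a_T'(t)\geq\int T[\dot u]\,d\mu_t\geq\int|\langle\partial\phi,\partial\dot u\rangle|^2\,d\mu_t.$$
It follows that
$$\frac{d}{dt}\int\phi^2\,d\mu_t=-2\int\phi\,{\rm Re}\langle\partial\phi,\partial\dot u\rangle\,d\mu_t\leq2\|\phi\|_{L^2(\mu_t)}\,a_T'(t)^{1/2}.$$
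Integrating and using the Cauchy-Schwarz inequality in $t$, we get
$$\|\phi\|_{L^2(\mu_1)}-\|\phi\|_{L^2(\mu_0)}\leq\big(a_T(1)-a_T(0)\big)^{1/2}.$$
Since $T\geq0$, the fourth item gives $a_T(1)\leq O(\varepsilon)$. By the third item,
$$-a_T(0)\leq H(\mu_1)-H(\mu_0)-k\beta\int\dot u_0\,d\mu_0.$$
By the first and fourth items, $-\int\dot u_0\,d\mu_0=\varepsilon-\int\dot u_1\,d\mu_1\leq\varepsilon+\int(-u)\,d\mu_1$. It remains to let $\varepsilon\to0$. $\Box$\\

We apply the lemma to two measures that differ by a small mass. This makes the term in $\beta$ harmless, even when $\beta$ is large.

\begin{proposition}\label{torus}
Let $\beta\geq2$ and let $v$ and $\phi$ be smooth functions on $Y$ such that
$$-\beta\leq v\leq0,\qquad\gr{\phi}\leq\beta\omega+\ddb v,\qquad\int\phi^2e^{-v}\leq\beta^{-2k}.$$
Let $0<R\leq\sqrt\beta$ and $V=\vol\{\phi>R\}$. Then, with $A$ depending only on $(Y,\omega)$,
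$$R\leq A+\big(\log(1/V)+A\log\beta\big)^{1/2}.$$
\end{proposition}
\emph{Proof.} We can assume that $V\geq e^{-\beta}$, since otherwise $\log(1/V)\geq R^2$. Choose a smooth function $0\leq g\leq2/V$ with support in $\{\phi>R\}$ and $\int g=1$. Put $\delta=\beta^{-2}$ and $\theta=\delta^k/2$.\\

\noindent{\bf Step 1.} We define the two metrics. Let $\omega_0=\omega+\ddb h$ solve
$$\omega_0^k=f_0\,\omega^k,\qquad f_0=e^{\beta h-v}.$$
Then $\Ric(\omega_0)+\beta\omega_0=\beta\omega+\ddb v$. Looking at the extrema of $h$, we find $-1\leq h\leq0$, so $f_0\leq e^{-v}$. Next, let $\omega_1=\omega_0+\ddb u$ solve
$$\omega_1^k=f_1\,\omega^k,\qquad f_1=e^{\beta u}(f_0+\theta g).$$
At a maximum of $u$ we have $f_1\leq f_0$. Hence $u\leq0$ and lemma \ref{transport} applies.

Write $f_1=a+b$ with $a=e^{\beta u}f_0\leq f_0$ and $b=\theta e^{\beta u}g$. The mass that has been moved is
$$\theta':=\int b=\int(f_0-a)\leq\theta.$$

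\noindent{\bf Step 2.} We show that $\theta\leq A\theta'$. Let $w$ solve $\omega_w^k=\frac12(1+g)\omega^k$ with $\max w=0$. Fix $0<\gamma<\alpha(\omega)$. By Jensen's inequality,
$$\int(-w)g\leq\frac1\gamma\log\int e^{-\gamma w}g\leq\frac1\gamma\log\frac AV\leq A\beta.$$
Put $u'=\delta(w-h)$, so that $\delta w\leq u'\leq\delta$. We have
$$(\omega_0+\ddb u')^k=\big((1-\delta)\omega_0+\delta\omega_w\big)^k\geq(1-\delta)^k(f_0+\theta g)\,\omega^k.$$
At a minimum of $u-u'$ we have $\omega_1\geq\omega_0+\ddb u'$, hence $e^{\beta u}\geq(1-\delta)^k$. So $\beta(u-u')\geq k\log(1-\delta)-\beta\delta\geq-A$ on $Y$. Therefore
$$\beta\int(-u)g\leq A+\beta\delta\int(-w)g\leq A,$$
and Jensen's inequality gives $\theta'=\theta\int e^{\beta u}g\geq\theta e^{-A}$.\\

\noindent{\bf Step 3.} We estimate the terms of lemma \ref{transport}. Since $se^{-s}\leq1-e^{-s}\leq1$ for $s\geq0$,
$$\beta\int(-u)\,d\mu_1\leq\int(f_0-a)+\theta\leq A\theta'.$$
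From $a\log f_1\leq a\log a+b\leq a\log f_0+b$, we get
$$H(\mu_1)-H(\mu_0)\leq\theta'+\int b\log f_1+\int(f_0-a)\log\frac1{f_0}.$$
Apply Jensen's inequality with the probability densities $b/\theta'$ and $(f_0-a)/\theta'$. Since $b\leq2\theta/V$ and $\int f_1=1$, the two integrals are at most $\theta'\log(2\theta/(\theta'V))$ and $\theta'\log(1/\theta')$ respectively. By step 2,
$$H(\mu_1)-H(\mu_0)\leq\theta'\big(\log(1/V)+A\log\beta\big).$$
Finally $\int\phi^2d\mu_1\geq R^2\theta'$, while $\int\phi^2d\mu_0\leq\beta^{-2k}=2\theta\leq A\theta'$. We insert these bounds in lemma \ref{transport} and divide by $\sqrt{\theta'}$. $\Box$

\subsection{The optimal exponent}
We need two more results. Let $v$ be psh with $e^{-v}$ integrable near a compact set $K$. Then $e^{-pv}$ is integrable near $K$ for some $p>1$ (Berndtsson \cite{Bn}). If moreover $(v_j)$ is a sequence of psh functions converging to $v$ in $L^1_{loc}$ and $0<p'<p$, then $e^{-p'v_j}\to e^{-p'v}$ in $L^1$ near $K$ (Demailly-Koll\'ar \cite[Main Theorem 0.2]{DK}).

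\begin{theorem}\label{MT}
Let $U$ be a bounded open set of $\mathbb{C}^k$, $K\subset U$ a compact set and $B>0$. Let $\varphi\in W^{1,2}(U)$ and let $v\leq0$ be psh on $U$, with
$$\gr{\varphi}\leq\ddb v\qquad\text{and}\qquad\int_U\big(\varphi^2+e^{-v}\big)\leq B.$$
Then $\int_Ke^{\varphi^2}\leq A$, where $A$ depends only on $U$, $K$ and $B$.
\end{theorem}
\emph{Proof.} All the constants below are independent of $\varphi$, $v$ and of the parameter $R$. By a covering argument, we can replace $K$ by a ball $B_1$, where $B_1\Subset B_2\Subset B_3\Subset B_4\Subset U$ are concentric balls. We view $B_4$ as an open set of a flat torus $(Y,\omega)$.\\

\noindent{\bf Step 1.} The psh functions $v\leq0$ with $\int_Ue^{-v}\leq B$ form a compact subset of $L^1_{loc}(U)$. There are $p>1$ and $A$ such that $\int_{B_4}e^{-pv}\leq A$ for all of them. Otherwise we could find a convergent sequence with $\int_{B_4}e^{-(1+1/j)v_j}\geq j$, against the two results just recalled.

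Fix $1<s<p$ and replace $(\varphi,v,p)$ by $(\sqrt s\,\varphi,sv,p/s)$. We now have to bound $\int_{B_1}e^{\varphi^2/s}$. Choose $0<\varepsilon<1/4$ with $(1-4\varepsilon)^2>1/s$. It is enough to show that, for $R$ larger than a constant,
\begin{equation}\label{tail}
\vol\big(B_1\cap\{|\varphi|>R\}\big)\leq Ae^{-(1-4\varepsilon)^2R^2}.
\end{equation}

\noindent{\bf Step 2.} Let $\varphi'$ and $v'$ be the convolutions of $\varphi$ and $v$ with a standard radial kernel of radius $r=e^{-R^2}$. On $B_3$ we have $\gr{\varphi'}\leq\ddb v'$ and $v\leq v'\leq0$. Jensen's inequality gives $e^{-v'}\leq Ar^{-2k}$, so $v'\geq-AR^2$.

As $v$ is bounded in $L^1(U)$, the function $\varphi$ is bounded in $W^*(B_4)$, and $\varphi'$ is bounded in $W^*(B_3)$. In particular $\|\varphi-\varphi'\|_{L^2(B_1)}\leq Ar$. This and the inequality of \cite{DMV} give, for some $a>0$,
\begin{equation}\label{crude}
\vol\big(B_1\cap\{|\varphi-\varphi'|>1\}\big)\leq Ae^{-2R^2},\qquad\vol\big(B_2\cap\{|\varphi'|>\varepsilon R\}\big)\leq Ae^{-aR^2}.
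\end{equation}

\noindent{\bf Step 3.} We extend the data to $Y$. Let $0\leq\xi\leq1$ be smooth, with support in $B_2$ and equal to $1$ on $B_1$. Let $\tau:\mathbb{R}\to[0,R]$ be smooth and $1$-Lipschitz, with $\tau(t)=0$ for $|t|\leq\varepsilon R$ and $\tau(t)>(1-2\varepsilon)R$ for $|t|\geq R-1$. Put $\phi=(1-\varepsilon)\,\xi\,\tau(\varphi')$. On $B_2$,
$$\gr{\phi}\leq\gr{\varphi'}+\varepsilon^{-1}R^2\,\gr{\xi}\leq\ddb v'+AR^2\omega.$$

Let $-1\leq\rho\leq0$ be smooth, with support in $B_3$ and equal to $-1$ on $B_2$. Let $\widetilde{\max}$ be a regularized maximum, lying between $\max$ and $\max+1$ and equal to $\max$ when its arguments differ by at least $1$. For a large constant $A_1$, put
$$\widetilde v=\widetilde{\max}\big(v'-2,\,A_1R^2\rho\big).$$
This function equals $v'-2$ on $B_2$. It vanishes near $\partial B_3$, so it extends by zero to $Y$. It satisfies $-A_1R^2\leq\widetilde v\leq0$ and $\ddb\widetilde v\geq-AR^2\omega$.

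Hence $(\phi,\widetilde v)$ satisfies the first two hypotheses of proposition \ref{torus} with $\beta=A_2R^2$, for a large constant $A_2$. The third one holds for $R$ large, because H\"older's inequality and (\ref{crude}) give
$$\int_Y\phi^2e^{-\widetilde v}\leq e^2R^2\int_{B_2\cap\{|\varphi'|>\varepsilon R\}}e^{-v}\leq AR^2e^{-a(1-1/p)R^2}.$$
We apply the proposition at the level $(1-3\varepsilon)R$. For $R$ large, it gives
$$\vol\{\phi>(1-3\varepsilon)R\}\leq e^{-(1-4\varepsilon)^2R^2}.$$
This set contains $B_1\cap\{|\varphi'|\geq R-1\}$. Together with (\ref{crude}), this proves (\ref{tail}). $\Box$\\

We come back to the compact manifold $X$. Let $\mathcal{W}$ be the set of $\varphi\in W^*$ with mean zero that satisfy (\ref{def}) for some $T$ cohomologous to $\omega$.

\begin{corollary}\label{alpha}
The quantity $\sup_{\varphi\in\mathcal{W}}\int_Xe^{\gamma\varphi^2}\omega^k$ is finite for $\gamma<\alpha(\omega)$ and infinite for $\gamma>\alpha(\omega)$.
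\end{corollary}
\emph{Proof.} Let $0<\gamma<\alpha(\omega)$. The set $\mathcal{W}$ is bounded in $L^2$ by Poincar\'e's inequality. For $\varphi\in\mathcal{W}$, write $T=\omega_u$ with $u\in\mathcal{P}$. Cover $X$ by compact subsets of finitely many charts in which $\omega$ has a bounded potential $\rho\leq0$. Theorem \ref{MT}, applied to $\sqrt\gamma\,\varphi$ and $\gamma(u+\rho)$, gives the first assertion.

Conversely, assume that the supremum is finite for some $\gamma>0$. Let $u\in\mathcal{P}$ and $\psi=\max(u,-t)$. By lemma \ref{test}, $\varphi=(\psi-\int\psi)/\sqrt t$ is in $\mathcal{W}$. On $\{u\leq-t\}$ we have $\varphi^2\geq t-2\sqrt{A_0}$. So
\begin{equation}\label{weak}
\vol\{u\leq-t\}\leq Ae^{-\gamma t}\qquad\text{for all }u\in\mathcal{P}\text{ and }t>0.
\end{equation}
This implies $\gamma\leq\alpha(\omega)$. $\Box$

\begin{remark}\label{projective}\rm
If $h^{1,1}(X)=1$, the condition on $T$ in the definition of $\mathcal{W}$ amounts to $m(T)\leq1$. On $\mathbb{P}^k$ with $\omega=\frac{1}{2\pi}\ddb\log\|Z\|^2$, it is classical that $\alpha(\omega)=2\pi$. So the best exponent is $2\pi$ in every dimension. For $k=1$ this is Moser's constant $4\pi$, since $\int\gr{\varphi}=\frac12\int|\nabla\varphi|^2$. In particular, $e^{\varphi^2}$ cannot be replaced in theorem \ref{MT} by $e^{\gamma\varphi^2}$ with $\gamma>1$ independent of $B$.
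\end{remark}

\begin{remark}\rm
The case $\gamma=\alpha(\omega)$ depends on $X$. The supremum is finite on $\mathbb{P}^1$ \cite{Mo}. The product of two equal round spheres has the same invariant $\alpha$ as its factors, by Fubini's theorem. There, the sum $u\in\mathcal{P}$ of Green functions of the two factors satisfies $\vol\{u\leq-t\}=(1+\alpha t)e^{-\alpha t}$. So (\ref{weak}) fails for $\gamma=\alpha$, and the supremum is infinite.
\end{remark}

\section{Functional capacity}\label{functional}
Theorem \ref{compact} turns a test function for $C$ into a test function for $M$, and lemma \ref{test} does the converse.

\begin{theorem}\label{capacity}
For every Borel set $E\subset X$,
$$\frac{1}{1+kM(E)}\leq C(E)\leq\min\Big(1,\ \frac{1}{M(E)}+\frac{A_0}{M(E)^2}\Big).$$
In particular, $C$ is comparable to $1/(1+M)$.
\end{theorem}
\emph{Proof.} We can assume that $E$ is not empty. Let $\varphi\in L(E)$ and let $u\in\mathcal{P}$ be given by theorem \ref{compact}. Then $1-ku\geq\|\varphi\|_*^{-2}$ a.e.\ on a neighborhood of $E$, hence everywhere on it since $u$ is quasi-psh. So $1+kM(E)\geq\|\varphi\|_*^{-2}$, which is the lower bound.

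The constant $-1$ gives $C(E)\leq1$. If $0<t<M(E)$, there is $u\in\mathcal{P}$ such that the open set $\{u<-t\}$ contains $E$. Then $\varphi=\max(u/t,-1)$ is in $L(E)$, and lemma \ref{test} gives $\|\varphi\|_*^2\leq1/t+A_0/t^2$. We let $t$ tend to $M(E)$. $\Box$\\

Along non-pluripolar sets with $C(E)\to0$, the limit values of $C(E)M(E)$ therefore lie in $[1/k,1]$. Both ends are reached in every dimension.\\

\noindent\emph{Example 1.} Let $X=\mathbb{P}^1\times X'$ with a product form $\omega=\omega'+\omega''$. Let $E=D\times X'$, where $D$ is a disc shrinking to a point. Any $u\in\mathcal{P}$ can be restricted to a line $\mathbb{P}^1\times\{x'\}$ through a point where it vanishes. So $M(E)$ can be computed with functions of the first variable only. For these, the computation of lemma \ref{test} gives a current cohomologous to $\omega'$, and $m(\omega')=1/k$. Hence $C(E)\leq1/(kM(E))+A_0/M(E)^2$, and $C(E)M(E)\to1/k$.\\

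\noindent\emph{Example 2.} On $\mathbb{P}^k$, let $E_t=\{|Z_0|^2<e^{-2\pi t}\|Z\|^2\}$. Then $M(E_t)\geq t$ and $\vol(E_t)\geq e^{-2\pi t}$. Let $\varphi\in L(E_t)$ with $\sigma:=\|\varphi\|_*<1$. The function $(\varphi-\int\varphi)/\sigma$ is in $\mathcal{W}$, and its modulus is at least $1/\sigma-1$ a.e.\ on $E_t$. For every $0<\gamma<2\pi$, corollary \ref{alpha} and remark \ref{projective} give $\gamma(1/\sigma-1)^2\leq2\pi t+A_\gamma$. So $\liminf tC(E_t)\geq1$, and $C(E_t)M(E_t)\to1$ as $t\to\infty$.

\appendix
\section{Approximate geodesics on a flat torus}
The material of this appendix is adapted from Chen \cite{Ch}. Let $(Y,\omega)$ be a flat torus of volume one. Let $\omega_0$ and $\omega_1=\omega_0+\ddb u$ be K\"ahler forms cohomologous to $\omega$, and let $\varepsilon>0$. By \cite{Ch} (see also \cite{Bl}), there is a smooth function $u_t(z)$ on $[0,1]\times Y$, called the \emph{$\varepsilon$-geodesic}, with $u_0=0$, $u_1=u$, $\omega_t:=\omega_0+\ddb u_t>0$ and
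$$\big(\ddot u-|\partial\dot u|^2\big)\,\omega_t^k=\varepsilon\,\omega^k.$$
Dots are derivatives in $t$. Norms, traces and $\Delta=\tr\ddb$ refer to $\omega_t$. Write $\mu_t=\omega_t^k=f_t\omega^k$ and $q=\ddot u-|\partial\dot u|^2=\varepsilon/f_t$. For a smooth closed real $(1,1)$-form $\Theta$, put
$$a_\Theta(t)=k\int\dot u\,\Theta\wedge\omega_t^{k-1},\qquad\Theta[\dot u]=\langle\Theta,\gr{\dot u}\rangle.$$

\begin{lemma}\label{geodesic}
The following assertions hold:
\begin{enumerate}
\item $\frac{d}{dt}\int\dot u\,d\mu_t=\varepsilon$;
\item $a_\Theta'(t)=\int\big(q\,\tr\Theta+\Theta[\dot u]\big)\,d\mu_t$;
\item $H(\mu_1)-H(\mu_0)\geq-a_{\Ric(\omega_0)}(0)$;
\item if $u\leq0$, then $u\leq\dot u_1\leq2\varepsilon/\min f_1$.
\end{enumerate}
\end{lemma}
\emph{Proof.} The derivative of $\mu_t$ is $\Delta\dot u\,\mu_t$. So the derivative in the first item is $\int q\,d\mu_t=\varepsilon$.

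By Stokes formula,
$$a_\Theta'=\int\ddot u\,\tr\Theta\,d\mu_t-k(k-1)\int\gr{\dot u}\wedge\Theta\wedge\omega_t^{k-2}.$$
The second item follows from the identity
$$k(k-1)\,\Theta'\wedge\Theta\wedge\omega_t^{k-2}=\big(\tr\Theta'\,\tr\Theta-\langle\Theta',\Theta\rangle\big)\,\omega_t^k,$$
whose two sides vanish when $k=1$.

For the third item, we have $\frac{d}{dt}H(\mu_t)=\int\dot u\,\Delta\log f_t\,d\mu_t=-a_{\Ric(\omega_t)}(t)$. The derivative of $\Ric(\omega_t)$ is $-\ddb\Delta\dot u$. So the second item gives
$$\frac{d^2}{dt^2}H(\mu_t)=\int q\,\Delta\log f_t\,d\mu_t+\int\big((\Delta\dot u)^2-\Ric(\omega_t)[\dot u]\big)\,d\mu_t.$$
Since $q=\varepsilon/f_t$, the first integral equals $\int q\,|\partial\log f_t|^2d\mu_t$. By the Bochner-Kodaira formula, the second equals $\int|\bar{\partial}\nabla^{1,0}\dot u|^2d\mu_t$. Hence $H(\mu_t)$ is convex in $t$, and it lies above its tangent at $0$.

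For the last item, $\ddot u>0$ gives $\dot u_1\geq u_1-u_0=u$. Put $\kappa=\varepsilon/\min f_1$ and $\underline u_t=u+\kappa(t^2-1)$. We claim that $\underline u_t\leq u_t$. This holds for $t=0$ and $t=1$. If it failed, $\underline u_t-u_t$ would have an interior maximum. Comparing complex Hessians there, with $t=s+\bar s$, gives the inequality of positive Hermitian matrices
$$\begin{pmatrix}\omega_t&\partial\dot u\\ \bar{\partial}\dot u&\ddot u\end{pmatrix}\geq\begin{pmatrix}\omega_1&0\\0&2\kappa\end{pmatrix}.$$
Taking determinants, we get $\varepsilon\geq2\kappa f_1\geq2\varepsilon$, which is absurd. This proves the claim. Since $\underline u_1=u_1$, it implies $\dot u_1\leq2\kappa$. $\Box$

\end{document}
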